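\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\def \CPb {\overline{\mathbf{CP}}{}^{2}}
\def \CP {\mathbf{CP}{}^{2}}
\def \CPC {\mathbf{CP}{}^{2}\#\,3\,\overline{\mathbf{CP}}{}^{2}}
\def \R {\mathbf{R}}
\def \Z {\mathbf{Z}}
\def \Sig {\Sigma}
\def \bd {\partial}
\def \x {\times}
\def \sm {\smallsetminus}
\def \Int {\operatorname{Int}}
\def \hQ {\widehat{Q}}

\begin{document}

\title{Fiber Sums and a Nullhomologous Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fintushel and Stern that surgeries on one nullhomologous torus in $\CPC$ produce infinitely many smooth structures. A family of exotic fiber sums has a degenerate member, and we recognize this member as the rational surface by trading its fiber sums for surgeries on circles.
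\end{abstract}
\maketitle

\section{Introduction}

In 2007 Akhmedov and Park \cite{AP} and Baldridge and Kirk \cite{BK} showed that $\CPC$ carries an exotic smooth structure, and infinite families soon followed \cite{FPS,ABP}. The family of \cite{FPS} comes from surgeries on a nullhomologous torus, but this torus sits in a manifold which is already exotic. Fintushel and Stern went on to find such a torus in the standard rational surface. Our purpose is to give a short proof of their theorem.

\begin{thm}[\cite{FS}]\label{main}
The standard $\CPC$ contains an embedded nullhomologous torus $T$ whose $1/n$ surgeries, taken with respect to a suitable framed loop on $T$, are all homeomorphic to $\CPC$ and include infinitely many pairwise nondiffeomorphic manifolds.
\end{thm}

The proof in \cite{FS} locates six tori in $\CPC$ by means of a pinwheel decomposition, Bing doubling and handle trading. It uses Symington's $3$-fold sum and a fundamental group calculation from \cite{Pin} to see that surgery on all six is exotic. It then undoes five of the surgeries in turn, carrying the remaining tori along.

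We go in the opposite direction. We write down a family of fiber sums $X_n$, $n\in\Z$, which visibly differ by surgeries on one torus, and we prove that $X_0$ is standard. When $n=0$ the gluing surface acquires a dual sphere, and a fiber sum along such a surface is just a connected sum followed by surgeries on circles. Two applications of this fact identify $X_0$. Since homotopic circles in a $4$-manifold are isotopic, no link diagrams are needed, and no torus has to be followed through a diffeomorphism.

Several ingredients are due to others. The manifold $Y$ of \S\ref{blocks} is Akhmedov's \cite{A}. Up to the choice of gluing, $X_n$ is the sum of Akhmedov and Park \cite{AP} with one surgery coefficient allowed to vary, as in \cite{FPS,ABP}. The commutation trick in \S\ref{group} is of the kind used in \cite{AP,FPS}. The cobordism in Lemma~\ref{dual} is Mandelbaum's \cite{M}; see also \cite{G1}, and especially \cite{B}, where it is used to dissolve knot surgered manifolds after a stabilization. Lemma~\ref{spin} is a form of Artin's spinning construction, and related knot surgeries on $S^4$ and $S^2\x S^2$ are shown to be standard in \cite{Ak,Tan}. The idea that the triviality of one block should spread to the next is already present in \cite{FS}. Our contribution is the identification of $X_0$ in Proposition~\ref{standard}, and the proof of Theorem~\ref{main} which results.

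Apart from basic handle theory, we rely on Freedman's theorem, the symplectic sum, and the two general theorems on Seiberg-Witten invariants quoted in the next section. No result of \cite{FS}, \cite{Pin}, \cite{AP} or \cite{BK} is assumed.

\section{Surgery on tori}

All $4$-manifolds are smooth and oriented. Let $T\subset X$ be a torus of self-intersection $0$, with tubular neighborhood $N_T$ and meridian $\mu_T$. Let $S^1_\gamma\subset \bd N_T$ be a pushoff of a nonseparating simple loop $\gamma$ on $T$. Remove $N_T$ and glue in $T^2\x D^2$. This is called {\it $1/n$ surgery} if $\bd D^2$ goes to the class $\mu_T+nS^1_\gamma$, and {\it $0$-surgery} if it goes to $S^1_\gamma$.

We write $SW_X(k)$ for the sum of the Seiberg-Witten invariants of the spin$^{\text{c}}$ structures whose first Chern class is dual to $k\in H_2(X;\Z)$. The following consequence of the gluing formula of Morgan, Mrowka and Szab\'o \cite{MMS} includes the case $b^+(X)=1$.

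\begin{thm}[{\cite[Theorem 1]{FPS}}]\label{gluing}
Suppose that $X$ is closed, that $T$ is nullhomologous in $X$, and that $S^1_\gamma$ is nullhomologous in $X\sm \Int N_T$. Let $X'$ be the result of $0$-surgery and $T'\subset X'$ the core torus. If $\sum_i SW_{X'}(k+2i[T'])\ne0$ for some class $k$, then infinitely many of the $1/n$ surgeries on $T$ are pairwise nondiffeomorphic.
\end{thm}

The hypothesis will be checked using Taubes' theorem.

\begin{thm}[\cite{T1,T2}]\label{taubes}
Let $(X',\omega)$ be a closed symplectic $4$-manifold with $b^+>1$ and canonical class $K$. Then $SW_{X'}(K)=\pm1$, and every other class $k$ with $SW_{X'}(k)\neq0$ satisfies $k\cdot\omega<K\cdot\omega$.
\end{thm}

\section{Three torus bundles}\label{blocks}

Let $F=\R^2/\Z^2$ with its standard area form $\omega_F$. Let $D$ be a small disk centered at $p=(\frac12,\frac12)$, and put $F^\circ=F\sm\Int D$. Let $\alpha$ and $\beta$ be the horizontal and vertical circles through the origin. Let $a$ and $b$ be the corresponding standard generators of the free group $\pi_1(F^\circ)$, based on $\bd D$. The Dehn twists about $\alpha$ and $\beta$ can be taken to be area-preserving shears which are the identity near $D$. They act by
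\[ \tau_\alpha(a)=a,\quad \tau_\alpha(b)=ba,\qquad \tau_\beta(a)=ab^{-1},\quad \tau_\beta(b)=b. \]
Their composition $\phi=\tau_\alpha\circ\tau_\beta$ is the monodromy of a trefoil knot, and
\[ \phi(a)=b^{-1},\qquad \phi(b)=ba. \]

For $\psi=\phi$ or $\tau_\alpha$, let $M_\psi=F\x[0,1]/\big((z,0)\sim(\psi(z),1)\big)$. Then $S^1\x M_\psi$ is an $F$-bundle over a torus with coordinates $(s,t)\in\R^2/\Z^2$, and it has the symplectic form $ds\wedge dt+\omega_F$ (cf.\ \cite{Th}). We write $F$ for the fiber over $(\frac12,\frac12)$ and $S$ for the section through $p$. These symplectic tori meet once, and they have symplectic product neighborhoods $D\x F$ and $S\x D$. Let $x$ and $y$ be the $s$- and $t$-circles of $S$. The monodromy is trivial along $x$ and is $\psi$ along $y$. The coordinates $(s,t)$ identify $S$ with $F$, taking $x,y$ to $a,b$ and a punctured section $S^\circ$ to $F^\circ$. All gluings below use this identification.

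We will use three of these bundles, and subscripts $1,2,3$ will indicate the bundle to which a loop or surface belongs. The first two are copies $Q_1$, $Q_2$ of $Q=S^1\x M_\phi$. Using the product neighborhoods, form the symplectic sum \cite{G2}
\[ Y=Q_1\#_{S_1=F_2}Q_2. \]
The surfaces $F_1^\circ$ and $S_2^\circ$ are products in the gluing region. They fit together to give a symplectic surface $\Sig=F_1^\circ\cup S_2^\circ\subset Y$ of genus $2$ and self-intersection $0$.

The third bundle is $S^1\x N_\infty$, where $N_\infty=M_{\tau_\alpha}$. Regard $\beta$ as a knot in the fiber $t=0$ of $N_\infty$. Let $\mu$ be its meridian and $\lambda$ its pushoff in that fiber. For $n\in\Z$, let $N_n$ be the result of Dehn surgery on $\beta$ with slope $\lambda+n\mu$. Since $\beta$ misses $F$ and $y$, each $S^1\x N_n$ still contains $S\cup F$.

\begin{lem}\label{N}
\begin{enumerate}
\item[(a)] The quotient of $\pi_1(N_n)$ by the normal closure of $y$ is trivial for $n\in\Z$. For $n=\infty$ it is infinite cyclic, with $b$ a generator and $a$ trivial.
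\item[(b)] $N_0\cong S^1\x S^2$, and there is a sphere $\{pt\}\x S^2$ which misses $F$ and meets $y$ transversely in one point.
\end{enumerate}
\end{lem}

\begin{proof}
The complement of $\beta$ in $N_\infty$ is obtained by gluing the ends of $F\x[0,1]$ along only the annulus $F\sm\beta$. Its fundamental group is therefore
\[ \langle\, a,b,y \mid [a,b]=1,\ yby^{-1}=ba\,\rangle, \]
and killing $y$ leaves the infinite cyclic group on $b$. The group $\pi_1(N_\infty)$ has the one further relation $yay^{-1}=a$, so killing $y$ in it leaves the same quotient. Hence $\mu$ is trivial in this quotient, while $\lambda$ generates it. This proves (a).

Surgery on $\beta$ with slope $\lambda$ amounts to cutting $N_\infty$ along the fiber $t=0$, attaching $2$-handles to $F\x[0,1]$ along $\beta\x\{0\}$ and $\tau_\alpha(\beta)\x\{1\}$, and identifying the two boundary spheres. The curves $\beta$ and $\tau_\alpha(\beta)$ meet once, so they form a Heegaard diagram of $S^3$. Thus the manifold before the identification is $S^2\x[0,1]$, and its boundary gives the sphere in (b).
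\end{proof}

Now let $n\in\Z\cup\{\infty\}$. Smooth the double point of $S\cup F$ in $S^1\x N_n$, and blow up two nearby points of the resulting surface. This gives a genus $2$ surface of self-intersection $0$,
\[ S_3^\circ\cup F_3^\circ\ \subset\ W_n=(S^1\x N_n)\,\#\,2\,\CPb. \]
Identify it with $\Sig$ by matching $S_3^\circ$ with $F_1^\circ$ and $F_3^\circ$ with $S_2^\circ$. Fix normal framings, independent of $n$, and set
\[ X_n=Y\#_{\Sig}W_n. \]
Both $Y$ and $S^1\x N_n$ have Euler characteristic and signature $0$, so $e(X_n)=6$ and $\operatorname{sign}(X_n)=-2$.

For $n=\infty$, the smoothing, the blowups and the sum can all be performed symplectically in a small neighborhood of $S\cup F$, once the form on $Y$ is rescaled so that the two copies of $\Sig$ have equal area \cite{G2}. Thus $X_\infty$ is symplectic, and $T_\infty=S^1\x\beta$ is a Lagrangian torus in it.

Let $C$ be the complement of an open tubular neighborhood of $T_\infty$. Each $X_n$, $n\in\Z$, is obtained by gluing $T^2\x D^2$ to $C$ with $\bd D^2$ going to $\lambda+n\mu$. {\it Our torus $T$ is the core torus in $X_0$.} Its meridian is $\lambda$, and $\mu$ is a pushoff $S^1_\gamma$ of a loop $\gamma$ on $T$. So $1/n$ surgery on $T$ gives $X_n$, and $0$-surgery gives $X_\infty$.

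\section{The fundamental group}\label{group}

An exceptional sphere of $W_n$ meets $\Sig$ once, so the meridian of $\Sig$ is nullhomotopic in $W_n\sm\Sig$. By van Kampen's theorem, $\pi_1(X_n)$ is then the pushout of
\begin{equation}\label{pushout}
\pi_1(Y)\longleftarrow\pi_1(\Sig)\longrightarrow\pi_1(W_n).
\end{equation}
In particular, we never need to know the fundamental group of $Y\sm\Sig$.

Base all loops at a point of the circle which separates the two halves of $\Sig$. The two pieces of $Y$ are an $F^\circ$-bundle over $S$ and an $F$-bundle over $S^\circ$, each with a section through the basepoint. Hence $\pi_1(Y)$ is generated by $a_i,b_i,x_i,y_i$ for $i=1,2$, and these satisfy
\begin{equation}\label{mono}
[x_i,a_i]=1,\qquad y_ia_iy_i^{-1}=b_i^{-1},\qquad y_ib_iy_i^{-1}=b_ia_i\qquad(i=1,2).
\end{equation}
The two fiber sums match the section of each bundle with the fiber of the next, so in $\pi_1(X_n)$
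\begin{equation}\label{cyclic}
x_i=a_{i+1},\qquad y_i=b_{i+1}\qquad(i\bmod 3).
\end{equation}

\begin{prop}\label{pi1}
For every $n\in\Z$, the manifold $X_n$ is simply connected and is homeomorphic to $\CPC$.
\end{prop}

\begin{proof}
First note that if $y_i$ commutes with $a_i$, where $i=1$ or $2$, then $a_i=b_i=1$. Indeed, \eqref{mono} then gives $b_i=a_i^{-1}$. So $y_i$ commutes with $b_i$ as well, and $b_i=b_ia_i$.

Now $a_1$ commutes with $x_1=a_2$. It also commutes with $y_2=b_3$, because $a_1=x_3$ is central in $\pi_1(W_n)$. It therefore commutes with $y_2a_2y_2^{-1}=b_2^{-1}=y_1^{-1}$, and so $a_1=b_1=1$. This says that $x_3=y_3=1$, and by Lemma~\ref{N}(a) the whole image of $\pi_1(W_n)$ is trivial. In particular $x_2=y_2=1$. The first paragraph now gives $a_2=b_2=1$, that is, $x_1=y_1=1$. Thus $\pi_1(X_n)=1$.

The intersection form of $X_n$ has rank $4$ and signature $-2$, so it is odd and is isomorphic to that of $\CPC$. Closed, smooth, simply connected $4$-manifolds with isomorphic forms are homeomorphic \cite{Fr}.
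\end{proof}

\begin{cor}\label{null}
The torus $T$ is nullhomologous in $X_0$, and $\mu$ is nullhomologous in $C$. Furthermore, $b^+(X_\infty)=2$ and $[T_\infty]$ has infinite order.
\end{cor}

\begin{proof}
We first map $\pi_1(X_\infty)$ onto $\Z$. By Lemma~\ref{N}(a) there is a homomorphism $\pi_1(W_\infty)\to\Z$ which sends $b_3$ to $1$ and $a_3,x_3,y_3$ to $0$. The coordinate $t\colon Q_2\to S^1$ can be made constant near $F_2$ by a homotopy, and then extended over $Y$ by this constant. This gives a homomorphism $\pi_1(Y)\to\Z$ which sends $y_2$ to $1$ and $x_2,a_1,b_1$ to $0$. The two agree on $\pi_1(\Sig)$, so by \eqref{pushout} they define the required map.

Since $H_1(C)/\langle\lambda\rangle=H_1(X_0)=0$, the group $H_1(C)$ is generated by $\lambda$. Its quotient $H_1(C)/\langle\mu\rangle=H_1(X_\infty)$ maps onto $\Z$. Hence $H_1(C)\cong\Z$ and $\mu=0$ in $H_1(C)$. A closed surface in $X_0$ with intersection number $m$ with $T$ gives the relation $m\lambda=0$, so $m=0$. By Poincar\'e duality, $[T]=0$.

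A surface in $C$ bounded by $\mu$ caps off to a surface in $X_\infty$ which meets $T_\infty$ once, so $[T_\infty]$ has infinite order. Finally, $b_1(X_\infty)=1$, $e=6$ and $\operatorname{sign}=-2$ give $b^+(X_\infty)=2$.
\end{proof}

\section{Circles and spheres}

It remains to identify $X_0$, and for this we use two other kinds of surgery. Surgery on a framed circle replaces $S^1\x B^3$ by $D^2\x S^2$. Surgery on a sphere of self-intersection $0$ is the reverse operation. A circle has two framings, but the following standard fact (see \cite{W} and \cite[\S5.2]{GS}) will allow us to ignore them.

\begin{lem}\label{framing}
Let $Z$ be a connected $4$-manifold with a $\CPb$ summand. The result of surgery on disjoint framed circles $c_1,\dots,c_r$ in $Z$ depends only on their free homotopy classes. We denote it by $Z[c_1,\dots,c_r]$.
\end{lem}

\begin{proof}
By general position, a homotopy of a collection of circles in a $4$-manifold can be perturbed to an isotopy. So we need only change the framing of one circle. Drag a small arc of it once around the exceptional sphere and back to its starting position, avoiding the other circles. The track of this isotopy is a map of a torus on which $w_2(Z)$ evaluates nontrivially. Hence the isotopy interchanges the two framings.
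\end{proof}

The next lemma is our main tool. Consider any fiber sum $U\#_\Sig V$ of closed connected $4$-manifolds along a surface $\Sig$ of genus $g$ and self-intersection $0$. Call a sphere $G\subset V$ a {\it dual sphere} if it has self-intersection $0$ and meets $\Sig$ transversely in a single point. Write $V_G$ for the result of surgery on $G$. Choose a standard wedge of circles $c_1,\dots,c_{2g}$ on $\Sig$ which misses $G$, and write $c_j^U$ and $c_j^V$ for the resulting loops in $U$ and in $V_G$.

\begin{lem}\label{dual}
If $G\subset V$ is a dual sphere, then $U\#_\Sig V$ is obtained from $U\#V_G$ by surgery on $2g$ framed circles which represent the classes $c_j^U(c_j^V)^{-1}$.
\end{lem}

\begin{proof}
Attach $\Sig\x D^2\x[0,1]$ to the top of $(U\sqcup V)\x I$ along the two tubular neighborhoods of $\Sig$. The new boundary is $U\#_\Sig V$. Give $\Sig$ the handle decomposition whose $1$-handles are the $c_j$ and whose $2$-handle $\Delta$ is centered at $\Sig\cap G$. The product of an $i$-handle of $\Sig$ with $D^2\x[0,1]$ is a $5$-dimensional $(i+1)$-handle. So we first attach a $1$-handle, which produces $U\#V$. We then attach $2$-handles along the circles $c_j^U(c_j^V)^{-1}$, which produces a manifold $Z$. Finally we attach a $3$-handle, which performs surgery on the sphere $R=\bd(\Delta\x\{0\}\x[0,1])\subset Z$.

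The sphere $G$ misses the attaching regions of the $1$- and $2$-handles. It therefore survives in $Z$, where it meets $R$ transversely in one point. Both spheres have trivial normal bundle, so a regular neighborhood of $R\cup G$ is a punctured $S^2\x S^2$. Surgery on either sphere replaces this neighborhood by a $4$-ball. Thus $U\#_\Sig V$ is also the result of surgery on $G\subset Z$. Since $G$ is disjoint from the circles, this surgery may be done before theirs.
\end{proof}

Surgery on circles can in turn create a dual sphere. This is what happens in the trefoil bundle $Q$.

\begin{lem}\label{spin}
There are disjoint framed circles in $Q\sm F$, freely homotopic there to the loops $x,y\subset S^\circ$, such that surgery on them gives a manifold $\hQ$ with the following properties.
\begin{enumerate}
\item[(a)] The torus $F\subset\hQ$ has a dual sphere $G$, and $\hQ_G\cong S^4$.
\item[(b)] $\hQ\,\#\,\CPb\cong\CP\#\,2\,\CPb$.
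\end{enumerate}
\end{lem}

\begin{proof}
Write $M_\phi=E\cup(D\x S^1)$, where $E$ is the mapping torus of $\phi|_{F^\circ}$. Then $E$ is the exterior of a trefoil in $S^3$, and a parallel copy of $y$ in $E$ is a meridian of the trefoil. Split $D\x S^1$ into the ball $B=D\x[-\varepsilon,\varepsilon]$ and the $2$-handle $h=D\x[\varepsilon,1-\varepsilon]$. The cocore of $h$ is the arc $J=\{p\}\x[\varepsilon,1-\varepsilon]$.

Represent $x$ by the core of $S^1\x B$, with the product framing. Surgery on it replaces $S^1\x B$ by $D^2\x\bd B$, and so it yields
\[ \bd\big(D^2\x(E\cup h)\big). \]
Let $G=\bd(D^2\x J)$ be the belt sphere of the $5$-dimensional $2$-handle $D^2\x h$. It has trivial normal bundle, and it meets $F$ once because $J$ does. Surgery on $G$ deletes this handle and leaves $\bd(D^2\x E)$.

Represent $y$ by its parallel copy in $\{0\}\x\Int E\subset S^1\x E$, which misses $F$ and $G$. In $\bd(D^2\x E)$ this circle is isotopic to $\{pt\}\x m$, where $m\subset\bd E$ is a meridian of the trefoil. Attaching a $3$-dimensional $2$-handle to $E$ along $m$ gives $B^3$. Thus, with the framing that this handle provides, surgery on $y$ turns $\bd(D^2\x E)$ into $\bd(D^2\x B^3)=S^4$. This proves (a).

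Reversing the surgery on $G$, we see that $\hQ$ is obtained from $S^4$ by surgery on a circle. So $\hQ$ is $S^2\x S^2$ or $\CP\#\CPb$, and (b) holds in either case.
\end{proof}

\section{$\CPC$}

We can now take the two fiber sums apart, starting with the one along $\Sig$.

\begin{prop}\label{standard}
The manifold $X_0$ is diffeomorphic to $\CPC$.
\end{prop}

\begin{proof}
By Lemma~\ref{N}(b), $W_0\cong(T^2\x S^2)\,\#\,2\,\CPb$. The sphere of that lemma, placed at $s=0$, is a fiber $G$ of $T^2\x S^2\to T^2$ and a dual sphere for $\Sig$. Write $T^\circ$ for the base $T^2$ with an open disk about the image of $G$ removed. Surgery on $G$ gives
\[ (W_0)_G=\bd(T^\circ\x B^3)\,\#\,2\,\CPb. \]
Here $T^\circ\x B^3$ is a $5$-ball with two $1$-handles, which correspond to the loops $x_3$ and $y_3$. The loops $a_3$ and $b_3$ are nullhomotopic in $(W_0)_G$, because $F_3$ lies in the simply connected subset $\{\frac12\}\x S^2\x(0,1)$ of the complement of $G$. So Lemmas~\ref{dual} and~\ref{framing} give
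\[ X_0\cong\big(Y\#(W_0)_G\big)\,[\,a_1x_3^{-1},\ b_1y_3^{-1},\ x_2,\ y_2\,]. \]

Now $Y\#(W_0)_G$ is the upper boundary of $(Y\#\,2\,\CPb)\x I$ with the two $1$-handles attached. Represent $a_1x_3^{-1}$ by a circle which runs once over the first of these handles and misses the second. Represent $b_1y_3^{-1}$ by a circle which runs once over the second and misses the first. Take $x_2$ and $y_2$ to lie in $Y$. The $2$-handles attached along the first two circles cancel the $1$-handles, and therefore
\[ X_0\cong(Y\#\,2\,\CPb)\,[x_2,y_2]. \]

By Lemma~\ref{framing} we may represent $x_2$ and $y_2$ by the framed circles of Lemma~\ref{spin} in $Q_2\sm F_2$. Surgery on these changes $Y$ into $Q_1\#_{S_1=F_2}\hQ$. In $\hQ$ the torus $F_2$ has a dual sphere, and surgery on that sphere gives $S^4$. Applying Lemma~\ref{dual} a second time, and then Lemmas~\ref{framing} and~\ref{spin}(b), we get
\begin{align*}
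X_0&\cong\big(Q_1\#_{S_1=F_2}\hQ\big)\,\#\,2\,\CPb
\cong\big(Q_1\,\#\,S^4\,\#\,2\,\CPb\big)\,[x_1,y_1]\\
&\cong\hQ\,\#\,2\,\CPb\cong\CPC.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{standard} and Corollary~\ref{null}, $T$ is a nullhomologous torus in $X_0\cong\CPC$, and $S^1_\gamma=\mu$ is nullhomologous in its complement. The $1/n$ surgeries on $T$ are the manifolds $X_n$, which are homeomorphic to $\CPC$ by Proposition~\ref{pi1}.

The result of $0$-surgery is the symplectic manifold $(X_\infty,\omega)$, which has $b^+=2$. Let $K$ be its canonical class. The classes $K+2i[T_\infty]$ are distinct by Corollary~\ref{null}. They all have the same pairing with $\omega$, because $T_\infty$ is Lagrangian. So Theorem~\ref{taubes} gives
\[ \sum_i SW_{X_\infty}(K+2i[T_\infty])=SW_{X_\infty}(K)=\pm1. \]
By Theorem~\ref{gluing}, infinitely many of the $X_n$ are pairwise nondiffeomorphic.
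\end{proof}

Further symplectic blowups away from $T_\infty$ do not affect this argument, so Theorem~\ref{main} holds for $\CP\#\,k\,\CPb$ for every $k\ge3$. We have not treated the case $k=2$, which is mentioned in \cite{FS}.

Finally, our torus is completely explicit in $X_0$: it is $S^1$ times the core of the Dehn surgery which produces $N_0\cong S^1\x S^2$. We have not traced it through the diffeomorphism of Proposition~\ref{standard}, and we do not know whether it is equivalent to the torus of \cite{FS}.

\end{document}
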